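\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spr}{spr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frg}{\mathfrak{g}}
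\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\begin{center}
{\large\bf Large deviation generating function for quantum transport\\ without spectral assumptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}
{\footnotesize
\noindent{\bf Abstract:} A finite quantum system is coupled to free thermal reservoirs, and we count the energy and the particles that enter each of them. For Fermi reservoirs we prove that the large deviation generating function always exists. The one-particle Hamiltonians are arbitrary self-adjoint operators, and the interaction is any polynomial in finitely many ultraviolet regular field operators. In particular, reservoir correlations need not decay and the coupled system need not be ergodic. Existence also holds for linearly coupled Bose reservoirs, under a condition on the spectral density that admits lattice phonons. The proof is a subadditivity argument, based on a comparison with periodically refreshed reservoirs that is uniform in the small system. We deduce the Gallavotti-Cohen symmetry for all values of the counting parameter, large deviation bounds, and the stability of noninteracting currents under weak interactions, with or without bound states.

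\vspace{5pt}
\noindent{\bf KEY WORDS:} full counting statistics, subadditivity, Gallavotti-Cohen symmetry, quantum impurity models\par}

\section{Introduction}

\subsection{Fluctuations in open quantum systems}

Much of the theory of quantum transport is phrased in terms of one function, the long-time generating function of the energy and charge that cross a junction. Its derivatives at the origin describe currents and noise \cite{LLL}, its Legendre transform controls atypical currents, and the fluctuation theorem \cite{GC,Ku} is a symmetry of it.

De Roeck \cite{DR} constructed this function for the Pauli-Fierz model. He assumed exponential decay of the reservoir correlations, a Fermi Golden Rule condition and small coupling. A corresponding theorem for the spin-fermion model is proved in \cite{BBJPP}. Exponential decay is a severe restriction. It fails for every lattice reservoir, because the energy band is bounded. For disordered reservoirs the correlations need not decay at all.

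We show that for Fermi reservoirs none of these hypotheses is needed for the existence of the generating function. For Bose reservoirs, H\"older continuity of the spectral density and a mild condition near its zeros are enough.

\subsection{Large deviation generating function}

Let $y\in\bbR^d$ be the amount transported during a time $t$, and let $\bbE_t$ be the corresponding expectation. The function in question is
\begin{equation}
f(\ka)=\lim_{t\uparrow\infty}\frac1t\log\bbE_t\big[\e^{-(\ka|y)}\big],\qquad \ka\in\bbR^d .
\end{equation}
It is a dynamical analogue of the pressure. The pressure of a classical lattice gas exists by subadditivity, whether or not there is a phase transition, and expansions are needed only to study its regularity. The absence of a comparable general mechanism for quantum generating functions was pointed out in \cite[Section 1.2]{DR}.

We supply such a mechanism for transport between free reservoirs. Let $\bbE^\circ_{n,t}$ refer to an experiment of duration $nt$ in which the reservoirs are replaced by fresh ones at the times $t,2t,\dots$. We prove that
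\begin{equation}\label{eq:intro}
\bbE_{nt}\big[\e^{-(\ka|y)}\big]\le \e^{n\,o(t)}\;\bbE^\circ_{n,t}\big[\e^{-(\ka|y)}\big],
\end{equation}
where $o(t)$ does not depend on $n$. The existence of $f$ then follows as in Fekete's lemma. Like the pressure, $f$ need not be differentiable in this generality (Section \ref{sec:initial}).

\subsection{Open quantum systems with finite reservoirs}

Suppose for the moment that the reservoirs are finite. Let $Q=(Q_1,\dots,Q_d)$ list their energies and possibly their particle numbers. They start in the Gibbs state $\rho_{\mathrm R}\propto\e^{-(\beta|Q)}$, and the small system starts in a state $\rho$. One measures $Q$, lets the coupled system evolve with its Hamiltonian $H$, and measures $Q$ again at time $t$. The increment $y$ has the Laplace transform
\begin{equation}\label{eq:finite}
\Tr\big[(\rho\otimes\rho_{\mathrm R})\,\e^{(\ka|Q)}\e^{\ii tH}\e^{-(\ka|Q)}\e^{-\ii tH}\big].
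\end{equation}
For free reservoirs, the Dyson expansion and Wick's theorem express \eqref{eq:finite} through two-point functions. The model of Section \ref{sec:model} has the same two-point functions. It therefore reproduces \eqref{eq:finite} for finite reservoirs, and its thermodynamic limit for infinite ones; see \cite{DR,BBJPP2}.

\subsection{Conventions and notation}

The reservoirs are all bosonic or all fermionic. In $\pm$ and $\mp$ the upper sign refers to bosons. We write $\Ga(\frh)$ for the Fock space over $\frh$, $\Om$ for its vacuum and $\sfN$ for the number operator. The second quantizations of an operator $R$ are $\Ga(R)$ and $\dd\Ga(R)$, and $\phi(v)=a^*(v)+a(v)$. Scalar products are antilinear in the first argument.

The trace norm and the Hilbert-Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $\caB_2(\caE)$ is $\caB(\caE)$ with the latter norm. The spectral radius is $\spr$, and $\Ind$ denotes an indicator function. For an operator $R$ on an $L^2$ space we set $\bar R\vp=\overline{R\bar\vp}$ and $R^\tp=\bar R^*$.

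\subsection{Outline}

Section \ref{sec:model} states the results, and Section \ref{sec:discussion} discusses examples and related work. Section \ref{sec:proof} gives the argument, using four lemmas that are proved in Section \ref{sec:estimates}.

The idea is as follows. The refreshed expectation in \eqref{eq:intro} is a squared Fock space norm, built from a one-particle weight $K$. Restoring the memory of the reservoirs is a Gaussian operation, which essentially involves only $o(t)$ modes per time interval. It cannot be estimated directly in this norm, because $K$ has arbitrarily small eigenvalues. We therefore replace $K$ by, roughly, $K^{1-\theta}$. By H\"older's inequality this costs a factor $\e^{C\theta nt}$, and $\theta$ can be taken small. In the new norm, the KMS condition allows us to bound the Gaussian operation by $\e^{n\,o(t)}$.

\section{Model and results}\label{sec:model}

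\subsection{Zero-temperature objects}

The small system has a finite-dimensional Hilbert space $\caE$ and a Hamiltonian $E$. The reservoirs are indexed by a finite set $\caK$. Reservoir $k$ has a separable one-particle space $\frh_{k,\infty}$ and a self-adjoint one-particle Hamiltonian $h_{k,\infty}$, which for bosons is positive and injective. Let $\frh_\infty$ and $h_\infty$ be the direct sums over $k$.

Given form factors $v_1,\dots,v_m\in\frh_\infty$, the interaction on $\caE\otimes\Ga(\frh_\infty)$ is
\begin{equation}\label{eq:V}
\sum_{\alpha}D_\alpha\otimes\phi(v_{\alpha_1})\cdots\phi(v_{\alpha_p}),\qquad D_\alpha\in\caB(\caE).
\end{equation}
The sum runs over words $\alpha=(\alpha_1,\dots,\alpha_p)$ in $\{1,\dots,m\}$ of length $1\le p\le p_0$, and reversing $\alpha$ turns $D_\alpha$ into $D_\alpha^*$. For bosons we take $p_0=1$, which is the general Pauli-Fierz coupling. For fermions $p_0$ is arbitrary. Since $2a^*(v)=\phi(v)-\ii\phi(\ii v)$, this includes every self-adjoint polynomial in finitely many creation and annihilation operators, the constant term being part of $E$. There is no separate coupling constant. We put $\|D\|=\sum_\alpha\|D_\alpha\|$.

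The counted quantities are given by a list $q_\infty=(q_{1,\infty},\dots,q_{d,\infty})$ of commuting operators. It consists of the $h_{k,\infty}$ and, for fermions, also of the projections onto the $\frh_{k,\infty}$. Fix inverse temperatures $0<\beta_k<\infty$ and chemical potentials $\mu_k\in\bbR$, with $\mu_k=0$ for bosons. Define $\beta\in\bbR^d$ and the density $\zeta$ by
\[
(\beta|q_\infty)=\bigoplus_{k\in\caK}\beta_k(h_{k,\infty}-\mu_k),\qquad \zeta=\big(\e^{(\beta|q_\infty)}\mp1\big)^{-1}.
\]

\subsection{Positive temperatures}

As in \cite{DR}, we double the one-particle space:
\begin{gather*}
\frh=\frh_\infty\oplus\overline{\frh_\infty},\qquad h=h_\infty\oplus(-\overline{h_\infty}),\qquad q_j=q_{j,\infty}\oplus(-\overline{q_{j,\infty}}),\\
g_a=\sqrt{1\pm\zeta}\,v_a\oplus\overline{\sqrt\zeta\,v_a},\qquad w_\ka=\e^{-(\ka|q)} .
\end{gather*}

\begin{assumption}[Ultraviolet regularity]\label{ass:uv}
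The vectors $g_a$ belong to $\frh$ and to the domain of $\e^{s|h|}$ for every $s>0$.
\end{assumption}

For fermions with bounded $h_\infty$ this holds automatically. Let $V$ be the operator \eqref{eq:V} with $g_a$ in place of $v_a$. On $\caE\otimes\Ga(\frh)$ set
\[
H_0=E+\dd\Ga(h),\qquad H=H_0+V .
\]
For fermions $V$ is bounded. For bosons, the Dyson series converges on the vectors whose $p$-particle component is $O(C^p/\sqrt{p!})$ for some $C$, preserves this space, and extends to a unitary group; $H$ denotes its generator (\cite{DDR}, see also \cite[Sections 2.2 and 4.1]{DR}).

For a density matrix $\rho$ on $\caE$, let $\bbP_{\rho,t}$ be the joint spectral measure of the operators $\dd\Ga(q_j)$ in the state $\e^{-\ii tH}(\rho\otimes|\Om\rangle\langle\Om|)\e^{\ii tH}$. This is the law of the transported quantities $y$. For $\ka\in\bbR^d$ define a completely positive map on $\caB(\caE)$ by
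\[
Z^\ka_t(S)=\Tr_{\Ga(\frh)}[F_tSF_t^*],\qquad F_t\psi=\Ga(w_{\ka/2})\e^{-\ii tH}(\psi\otimes\Om),\quad\psi\in\caE .
\]
It is well defined by Section \ref{sec:dyn}, and
\begin{equation}
\Tr Z_t^\ka(\rho)=\int\e^{-(\ka|y)}\,\bbP_{\rho,t}(\dd y).
\end{equation}
Likewise $\Tr(Z^\ka_t)^n(\rho)$ is the Laplace transform of a probability measure, namely the law of the total transport in the refreshed experiment.

\subsection{Results}

For fermions we need nothing more. For bosons, let $g_{k,a}$ be the component of $g_a$ in $\frh_{k,\infty}\oplus\overline{\frh_{k,\infty}}$.

\begin{assumption}[Bose reservoirs only]\label{ass:bose}
There are functions $\caS_k$ on $\bbR$, with values in the nonnegative $m\times m$ matrices, such that $\langle g_{k,a},\e^{\ii uh}g_{k,a'}\rangle=\int\e^{\ii u\xi}\caS_k(\xi)_{aa'}\,\dd\xi$ and:
\begin{enumerate}
\item For every $s\in\bbR$, the function $\e^{s\xi}\caS_k(\xi)$ is bounded and uniformly H\"older continuous.
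\item There is $c_0>0$ such that every $\xi\in\bbR$ is an endpoint of an interval of length $c_0$ on which $\caS_k\ge c_0\,\caS_k(\xi)$.
\end{enumerate}
\end{assumption}

In all that follows, Assumption \ref{ass:uv} is in force, and so is Assumption \ref{ass:bose} if the reservoirs are bosonic.

\begin{theorem}\label{thm:main}
For every $\ka\in\bbR^d$ and every invertible density matrix $\rho$, the limit
\begin{equation}
f(\ka)=\lim_{t\uparrow\infty}\frac1t\log\int\e^{-(\ka|y)}\,\bbP_{\rho,t}(\dd y)
\end{equation}
exists, is finite and does not depend on $\rho$. It is convex in $\ka$ and upper semicontinuous in $(E,D)$. Moreover, $f(\ka)=\lim_{t\uparrow\infty}t^{-1}\log\spr Z^\ka_t$.
\end{theorem}

The last formula identifies $f$ with the limit of the generating functions of the Markovian, refreshed models. The theorem rests on the following precise form of \eqref{eq:intro}.

\begin{theorem}\label{thm:dec}
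For every $\ka\in\bbR^d$ and $\ep>0$ there is $t_0$ such that
\begin{equation}
\Tr Z^\ka_{nt}(\rho)\le\e^{\ep nt}\,\Tr(Z^\ka_t)^n(\rho)
\end{equation}
for all $t\ge t_0$, all $n\ge1$ and all density matrices $\rho$. The time $t_0$ depends on $(\caE,E,D)$ only through an upper bound on $\|D\|$.
\end{theorem}

The fluctuation theorem requires the usual symmetry, which we formulate as in \cite{DR}.

\begin{assumption}[Time-reversal invariance]\label{ass:tri}
There is an antiunitary operator $\Theta$ on $\caE\otimes\Ga(\frh)$ that commutes with $H$ and with all $\dd\Ga(q_j)$, and maps $\caE\otimes\Om$ onto itself.
\end{assumption}

Let $I(y)=\sup_{\ka}\,[-(\ka|y)-f(\ka)]$. Recall that $(\beta|y)$ is the entropy production.

\begin{theorem}\label{thm:gc}
Under Assumption \ref{ass:tri}, for all $\ka,y\in\bbR^d$,
\begin{equation}
f(\ka)=f(\beta-\ka),\qquad I(-y)=I(y)+(\beta|y).
\end{equation}
\end{theorem}

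The next statement gives the probabilistic meaning of $I$. Let $\mathcal F$ be the set of the vectors $-\nabla f(\ka)$, where $\ka$ runs over the points of differentiability of $f$. Almost every $\ka$ is such a point.

\begin{corollary}\label{cor:ld}
Let $\rho$ be invertible.
\begin{enumerate}
\item For closed $\mathcal A\subset\bbR^d$ and open $\mathcal O\subset\bbR^d$,
\[
\limsup_{t\uparrow\infty}\frac1t\log\bbP_{\rho,t}(t\mathcal A)\le-\inf_{\mathcal A}I,\qquad
\liminf_{t\uparrow\infty}\frac1t\log\bbP_{\rho,t}(t\mathcal O)\ge-\inf_{\mathcal O\cap\mathcal F}I .
\]
\item Let $n(t)\to\infty$, arbitrarily slowly. The average of $y/t$ over $n(t)$ independent runs satisfies the full large deviation principle with speed $t\,n(t)$ and rate function $I$.
\end{enumerate}
\end{corollary}

Finally, the semicontinuity in Theorem \ref{thm:main} allows one to exchange the limits of weak interaction and long time. In the next statement a fermionic sample is treated as one of the spaces $\frh_{k,\infty}$.

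\begin{corollary}\label{cor:stable}
Consider fermions with $\caE=\bbC$ and bounded $h_\infty$. Let the interaction be $\dd\Ga(\mathsf v)+\lambda W$, where $\mathsf v$ is a self-adjoint finite rank operator on $\frh_\infty$ and $W$ is of the form \eqref{eq:V}. At $\lambda=0$ the mean of $y/t$ converges to a vector $j_0$. For every $\ep>0$ there is $\lambda_0>0$ such that, for $|\lambda|\le\lambda_0$,
\[
\limsup_{t\uparrow\infty}\frac1t\log\bbP_{\rho,t}\big(|y/t-j_0|\ge\ep\big)<0 .
\]
\end{corollary}

Under the usual hypotheses of scattering theory, $j_0$ is given by the Landauer-B\"uttiker formula \cite{AJPP}. The corollary allows $h_\infty+\mathsf v$ to have bound states.

\section{Discussion}\label{sec:discussion}

\subsection{Initial state and differentiability}\label{sec:initial}

Take a system with a generating function $f_1$ that is differentiable at $0$, and with a current $j=-\nabla f_1(0)\ne0$. Add one level to $\caE$, and extend $E$ and the $D_\alpha$ by zero. The new generating function is $\max(f_1,0)$, which has a kink at the origin. The function $I$ vanishes at $j/2$, although values of $y/t$ near $j/2$ are exponentially unlikely. A state supported on the added level has generating function zero.

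Thus invertibility of $\rho$ cannot be dropped from Theorem \ref{thm:main}, and $\mathcal F$ cannot be dropped from Corollary \ref{cor:ld}(1). We do not decide whether a single run always obeys a large deviation principle with some possibly nonconvex rate function.

\subsection{Examples}

For fermions, the results cover any finite interacting sample attached to tight-binding leads, for instance the Anderson, Kondo and interacting resonant level models. The leads may have any dimension and any bounded potential. If the sample is fermionic, one multiplies the lead fields by the parity operator of $\caE$ to obtain the form \eqref{eq:V}. Reservoirs that commute with each other, as in \cite{BBJPP}, are included by adjoining anticommuting self-adjoint unitaries $\gamma_k$ to the small system and multiplying the fields of reservoir $k$ by $\gamma_k$.

For a Bose reservoir coupled through a single form factor with spectral density $\mathsf j(\omega)$, one has $\caS(\xi)=\mathsf j(|\xi|)/|1-\e^{-\beta_k\xi}|$. Assumption \ref{ass:bose} holds for the Ohmic and super-Ohmic densities $\mathsf j(\omega)=\omega^s\e^{-\omega^2}$, $s\ge1$, and for the phonon band $\mathsf j(\omega)=\omega\sqrt{1-\omega^2}\,\Ind(\omega\le1)$. To check its second part, let the interval point away from a nearby zero of $\caS$, and towards the origin when $|\xi|$ is large. Sub-Ohmic densities and the cutoff $\e^{-\omega}$ are not covered.

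\subsection{Comparison with other works}

The closest results are those of De Roeck \cite{DR} and of Benoist, Bruneau, Jak\v si\'c, Panati and Pillet \cite{BBJPP}; see also the review \cite{Rev}. Both obtain $f$ from an isolated eigenvalue of a deformed operator. This yields analyticity and hence a central limit theorem, which our method does not give. It also requires analytic form factors, an effective coupling condition, and a coupling constant that is small depending on the range of $\ka$. For the model of \cite{BBJPP}, Theorem \ref{thm:main} uses only the condition (SFM3) of that paper, which is our Assumption \ref{ass:uv}. In \cite{DR} exponential moments are required only for the relevant $\ka$, and there is no analogue of Assumption \ref{ass:bose}(2).

De Roeck and Kupiainen \cite{DRK} prove convergence to a steady state at small coupling when the correlations are merely integrable. Cornean, Moldoveanu and Pillet \cite{CMP} construct steady states for weakly interacting samples between lattice leads when the noninteracting system has no bound states, and they single out bound states as a problem. Corollary \ref{cor:stable} controls the currents in that case, without constructing a steady state. For quadratic Hamiltonians, generating functions are computed from determinants \cite{LLL,ABGK,JOPP}.

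Several ingredients of the proof are borrowed. Cutting a Wick-expanded Dyson series into time blocks is the starting point of \cite{DR}. Periodically refreshed reservoirs were proposed as a simulation method in \cite{PReB}. That a one-sided decoupling inequality suffices for the existence of entropic generating functions was exploited in \cite{BJPP} for repeated measurements, where the inequality follows from the Markov structure. The weak type bound for triangular truncation in Section \ref{sec:det} is classical \cite{GK}, the approximation argument following it is of the kind used for Szeg\H o's theorem, and \eqref{eq:bessel} is derived from a sampling inequality of Plancherel-P\'olya type. What is new, to our knowledge, is the decoupling inequality for Hamiltonian reservoirs with unrestricted memory, and the interpolation of weights that leads to it.

\section{Proof of Theorems \ref{thm:main}, \ref{thm:dec} and \ref{thm:gc}}\label{sec:proof}

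\subsection{Construction of the dynamics}\label{sec:dyn}

For $x=(u,a)\in\bbR\times\{1,\dots,m\}$ put $g_x=\e^{\ii uh}g_a$. Let $J(v\oplus\overline{v'})=v'\oplus\overline v$. This antiunitary involution of $\frh$ anticommutes with $h$ and with the $q_j$. Since $\zeta=\e^{-(\beta|q_\infty)}(1\pm\zeta)$, we have the KMS relation
\begin{equation}\label{eq:kms}
g_x=Jw_{\beta/2}\,g_x .
\end{equation}
The operator $V(u)=\e^{\ii uH_0}V\e^{-\ii uH_0}$ is obtained from $V$ by substituting $g_{(u,a)}$ for $g_a$ and $D_\alpha(u)=\e^{\ii uE}D_\alpha\e^{-\ii uE}$ for $D_\alpha$. The Dyson series reads
\begin{equation}\label{eq:dyson}
U(t)=\e^{\ii tH_0}\e^{-\ii tH}=\sum_{i\ge0}(-\ii)^i\int_{t>u_1>\dots>u_i>0}V(u_1)\cdots V(u_i)\,\dd u .
\end{equation}
Letting $\caB(\caE)$ act on $\caB_2(\caE)$ by left multiplication, we have
\begin{equation}\label{eq:norm}
\Tr Z_t^\ka(\rho)=\big\|\Ga(w_{\ka/2})U(t)(\rho^{1/2}\otimes\Om)\big\|^2 .
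\end{equation}
Moving $\Ga(w_{\ka/2})$ to the right changes $\phi(g_x)$ into $a^*(w_{\ka/2}g_x)+a(w_{-\ka/2}g_x)$. The $i$-th term of the vector in \eqref{eq:norm} therefore has norm at most $(Ct)^i/\sqrt{i!}$. In particular, \eqref{eq:norm} is finite and continuous in $(t,E,D)$.

Fix $t\ge1$ and $n\ge1$, and call $[lt,(l+1)t)$ the $l$-th \emph{block}, $0\le l<n$. Let $U^\circ(u,u')$ be the unitary propagator on $\caE\otimes\Ga(\frh^{\oplus n})$ given by the same Dyson series, except that during block $l$ the fields act on the $l$-th copy of $\frh$. That copy is in its vacuum when the block begins. Placing each new copy to the left of the previous ones, we get for both statistics
\begin{equation}\label{eq:refresh}
\Tr(Z^\ka_t)^n(\rho)=\big\|\Ga(w_{\ka/2}^{\oplus n})U^\circ(nt,0)(\rho^{1/2}\otimes\Om)\big\|^2 .
\end{equation}

From now on $\ka$ is fixed. Constants $C$ are independent of $n$, $t$ and $\rho$, and depend on $(\caE,E,D)$ only through a bound on $\|D\|$.

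\subsection{Lifting the Dyson expansion}

For fermions we first append the vectors $\ii h_\infty v_a$ to the list of form factors, and we still call its length $m$. The new vectors $\ii hg_a$ do not occur in $V$, but they satisfy Assumption \ref{ass:uv} and \eqref{eq:kms}.

Let $\caV=L^2([0,nt)\times\{1,\dots,m\})$, and let $P_l$ be the projection onto block $l$. For an operator $R$ on $\caV$ write
\[
\Diag R=\sum_lP_lRP_l,\qquad \Tri R=\sum_{l>l'}P_lRP_{l'} .
\]
Define $B:\caV\to\frh$ by $B\vp=\int\vp(x)g_x\,\dd x$. For each $\nu\in\bbR^d$ we have $\|w_{\nu/2}B\|_2^2=nt\sum_a\|w_{\nu/2}g_a\|^2$. Put
\begin{equation}
K=\Diag(B^*w_\ka B),\qquad G=\Tri(B^*B),\qquad G'=\Tri(B^*w_\ka B).
\end{equation}
We also need a cruder weight $M$. For bosons, $\|K\|\le C_K:=2\pi\sup_\xi\|\sum_k\e^{-\ka_k\xi}\caS_k(\xi)\|$ by Plancherel's theorem. Let $1_\partial$ be the indicator function of the last $\sqrt t$ time units of each block, and set
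\begin{equation}
M=\begin{cases}2(1+K)&\text{for fermions,}\\ 2(1+C_K)+\sqrt t\,1_\partial&\text{for bosons.}\end{cases}
\end{equation}
In both cases $M$ is block diagonal and $M\ge2(1+K)$.

Let $b^*,b$ be the creation and annihilation operators on $\Ga(\caV)$. For a Hilbert-Schmidt operator $R$ on $\caV$, define on finite-particle vectors
\[
\Lambda(R)=\sum_{j,j'}\langle\bar e_j,Re_{j'}\rangle\,b(e_{j'})b(e_j),
\]
where $(e_j)$ is any orthonormal basis. This operator contracts a pair of particles with the bilinear form $\langle\bar\vp,R\psi\rangle$. For bounded $A$, the identity $b(\vp)\Ga(A)=\Ga(A)b(A^*\vp)$ gives
\begin{equation}\label{eq:inter}
\Lambda(R)\Ga(A)=\Ga(A)\Lambda(A^\tp RA).
\end{equation}

\begin{lemma}\label{lem:lift}
There are finite-particle vectors $\Phi_i\in\caB_2(\caE)\otimes\Ga(\caV)$ and a vector $\Phi$, with $\|c^{\sfN}(\Phi_i-\Phi)\|\to0$ for every $c>0$, such that
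\begin{enumerate}
\item $\Tr Z^\ka_{nt}(\rho)=\lim_i\|\Ga(w_{\ka/2}B)\,\e^{\Lambda(G)}\Phi_i\|^2$,
\item $\Tr(Z^\ka_t)^n(\rho)=\langle\Phi,\Ga(K)\Phi\rangle$,
\item $\langle\Phi,\Ga(M)\Phi\rangle\le\e^{C_0nt}$ for a constant $C_0>0$.
\end{enumerate}
\end{lemma}

Choose $C_0$ so that it serves for both $\ka$ and $-\ka$. We have $K\le M$, and the values at $\ka$ and $-\ka$ of the Laplace transform of a probability measure have product at least $1$. Hence
\begin{equation}\label{eq:apriori}
\e^{-C_0nt}\le\Tr(Z^\ka_t)^n(\rho)\le\e^{C_0nt}.
\end{equation}

\subsection{Interpolation of weights}

Fix $0<\theta<1$. Constants other than $C_0$ may now depend on $\theta$. Define the block diagonal operators
\[
L=M^{-1/2}KM^{-1/2},\qquad A=L^{(1-\theta)/2}M^{1/2}.
\]
The operator $L$ is trace class and $0\le L\le\frac12$. Apply H\"older's inequality to the spectral measure of $\Ga(L)$ in the vector $\Ga(M^{1/2})\Phi$. With Lemma \ref{lem:lift} and \eqref{eq:apriori}, this gives
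\begin{equation}\label{eq:holder}
\|\Ga(A)\Phi\|^2\le\langle\Phi,\Ga(K)\Phi\rangle^{1-\theta}\langle\Phi,\Ga(M)\Phi\rangle^{\theta}\le\e^{2\theta C_0nt}\,\Tr(Z^\ka_t)^n(\rho).
\end{equation}
In return, every $w_{\nu/2}B$ factors through $A$.

\begin{lemma}\label{lem:Y}
For each $\nu\in\bbR^d$ there is a Hilbert-Schmidt operator $Y_\nu:\caV\to\frh$, vanishing on $\ker L$, such that $w_{\nu/2}B=Y_\nu A$ and
\[
\|Y_\nu\Ind(L\le\tau)\|_2^2\le C_\nu\,\tau^{\theta/4}\,nt,\qquad0<\tau\le1 .
\]
\end{lemma}

Define the linear operator $\tilde Y\vp=JY_\beta\bar\vp$. By \eqref{eq:kms}, $B\vp=Jw_{\beta/2}B\bar\vp=\tilde Y\bar A\vp$. Put
\[
X=\Tri(\tilde Y^*Y_0),\qquad X'=\Tri(Y_\ka^*Y_\ka).
\]
Since $A$ is block diagonal,
\begin{equation}\label{eq:factor}
G=A^\tp XA,\qquad G'=A^*X'A,\qquad Y_\ka^*Y_\ka=L^\theta+X'+X'^*.
\end{equation}
The next two lemmas say that the memory terms $X$ and $X'$ are small.

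\begin{lemma}\label{lem:det}
Let $R=X\pm X^\tp$ or $R=X'+X'^*$. For every $c>0$,
\[
\lim_{t\uparrow\infty}\sup_n\frac1{nt}\log\det(1+cR^*R)=0 .
\]
\end{lemma}

\begin{lemma}\label{lem:bose}
For bosons, $\lim_{t\uparrow\infty}\sup_n(\|X\|+\|X'\|)=0$.
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $\ep>0$. If $t$ is large enough, then for all $n$ and all finite-particle vectors $\Xi$,
\[
\|\Ga(Y_\ka)\e^{\Lambda(X)}\Xi\|^2\le\e^{\ep nt}\|\Xi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $r=2^{-\theta/4}$ and $s=\sqrt{1-r^2}$. We write the operator as the product of $\Ga(Y_\ka/r)$ and $r^{\sfN}\e^{\Lambda(X)}$, and bound the two factors separately.

By \eqref{eq:factor}, $Y_\ka^*Y_\ka\le r^4+R'$ with $R'=X'+X'^*$. For bosons, $\Ga(Y_\ka/r)$ is thus a contraction for large $t$, by Lemma \ref{lem:bose}. For fermions, $\|\Ga(Y_\ka/r)\|^2$ is the product of those eigenvalues of $Y_\ka^*Y_\ka/r^2$ that exceed $1$. If $\sigma_j$ is the $j$-th singular value of $R'$, the $j$-th of these eigenvalues is at most
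\[
r^2+\sigma_j/r^2\le1+c\sigma_j^2,\qquad c=(4r^4s^2)^{-1}.
\]
So in both cases $\|\Ga(Y_\ka/r)\|^2\le\det(1+cR'^*R')$.

For the second factor, let $R=X\pm X^\tp$ and $\Psi=\exp(\Lambda(X/s^2)^*)\Om$. We use the standard formula for the norm of a Gaussian vector \cite{DG},
\[
\|\Psi\|^2=\det(1\mp s^{-4}R^*R)^{\mp1/2},
\]
which holds for Hilbert-Schmidt $R$, provided $\|R\|<s^2$ in the case of bosons. For bosons and large $t$ we have $s^{-4}\|R\|^2\le\frac12$, and $(1-z)^{-1/2}\le1+z$ for $0\le z\le\frac12$. So in both cases $\|\Psi\|^2\le\det(1+s^{-4}R^*R)$.

The map $\Sigma(\vp\oplus\psi)=s\vp+r\psi$ is a contraction from $\caV\oplus\caV$ to $\caV$. Under the identification $\Ga(\caV\oplus\caV)=\Ga(\caV)\otimes\Ga(\caV)$ we have, for finite-particle $\Xi'$,
\[
\e^{\Lambda(X)^*}r^{\sfN}\,\Xi'=\Ga(\Sigma)(\Psi\otimes\Xi').
\]
Indeed, both sides are the symmetric or antisymmetric product of $s^{\sfN}\Psi$ and $r^{\sfN}\Xi'$. Taking adjoints gives $\|r^{\sfN}\e^{\Lambda(X)}\Xi\|\le\|\Psi\|\,\|\Xi\|$. Lemma \ref{lem:det} now bounds both determinants.
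\end{proof}

\subsection{Proof of Theorems \ref{thm:dec} and \ref{thm:main}}

By Lemma \ref{lem:Y}, \eqref{eq:inter} and \eqref{eq:factor},
\[
\Ga(w_{\ka/2}B)\,\e^{\Lambda(G)}\Phi_i=\Ga(Y_\ka)\,\e^{\Lambda(X)}\,\Ga(A)\Phi_i .
\]
Given $\ep$, choose $\theta$ with $2\theta C_0\le\ep/2$. Apply Lemma \ref{lem:gauss} with $\ep/2$ and let $i\to\infty$. Then Lemma \ref{lem:lift}(1) and \eqref{eq:holder} give Theorem \ref{thm:dec}. The operators $X$ and $Y_\ka$ do not involve the small system, which therefore affects $t_0$ only through $C_0$.

To prove Theorem \ref{thm:main}, let $z_\ka(t)=\Tr Z_t^\ka(1)$. An invertible $\rho$ lies between two positive multiples of $1$, so it suffices to study $z_\ka$. For $S\ge0$ we have $\Tr Z^\ka_t(S)\le z_\ka(t)\Tr S$. Hence, for $t\ge t_0$,
\begin{equation}\label{eq:sub}
z_\ka(nt)\le\e^{\ep nt}\,\Tr(Z_t^\ka)^n(1)\le\e^{\ep nt}z_\ka(t)^n .
\end{equation}
Fix $t\ge t_0$. For large $T$, use \eqref{eq:sub} with $n=\lfloor T/t\rfloor$ and with $T/n\ge t$ in place of $t$. Since $T/n\to t$ and $z_\ka$ is continuous,
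\begin{equation}\label{eq:fekete}
\limsup_{T\uparrow\infty}\frac1T\log z_\ka(T)\le\ep+\frac1t\log z_\ka(t).
\end{equation}
Take the lower limit in $t$, and then let $\ep\downarrow0$. This shows that $f(\ka)$ exists. It is finite by \eqref{eq:apriori}, and convex as a limit of convex functions.

Letting $n\to\infty$ in \eqref{eq:sub} gives $f(\ka)\le\ep+t^{-1}\log\spr Z^\ka_t\le\ep+t^{-1}\log z_\ka(t)$. Here we used that the norm of a positive map on $\caB(\caE)$ is comparable to the trace of its value at $1$. The formula with the spectral radius follows.

Finally, let $(E_i,D_i)\to(E,D)$, with generating functions $f_i$. Inequality \eqref{eq:fekete} holds with a common $t_0$, and $z_\ka(t)$ is continuous in $(E,D)$. So $\limsup_if_i(\ka)\le\ep+t^{-1}\log z_\ka(t)$. Letting $t\uparrow\infty$ and $\ep\downarrow0$ proves upper semicontinuity. \qed

\subsection{Proof of Theorem \ref{thm:gc} and of the corollaries}

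\begin{proof}[Proof of Theorem \ref{thm:gc}]
The finite-time symmetry is well known; we recall its proof in our notation. Let $\mathcal J$ be the antiunitary map
\[
S\otimes a^*(\psi_1)\cdots a^*(\psi_p)\Om\ \mapsto\ S^*\otimes a^*(J\psi_p)\cdots a^*(J\psi_1)\Om .
\]
By \eqref{eq:kms}, $w_{\ka/2}g_x=Jw_{(\beta-\ka)/2}g_x$. If $O$ is an element of $\caB(\caE)$ times a normally ordered product of fields $\phi(g_x)$, it follows that
\[
\Ga(w_{\ka/2})O^*(1\otimes\Om)=\mathcal J\,\Ga(w_{(\beta-\ka)/2})O(1\otimes\Om).
\]
Both sides are antilinear in $O$, so by \eqref{eq:dyson} the identity extends to $O=U(t)$. Taking norms gives $z_\ka(-t)=z_{\beta-\ka}(t)$. Conjugation with $\Theta$ gives $z_\ka(-t)=z_\ka(t)$. This proves the symmetry of $f$. That of $I$ follows by substituting $\beta-\ka$ for $\ka$ in its definition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ld}]
Statement (1) is the G\"artner-Ellis theorem for a generating function that exists and is finite everywhere \cite[Theorem 2.3.6(a),(b) and Lemma 2.3.9]{DZ}. The same theorem gives the upper bound in (2).

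The convex function $\sup_{y\in\mathcal F}[-(\ka|y)-I(y)]$ is at most $f$ and equals $f$ on a dense set, so it equals $f$. Therefore $I$ is the closed convex hull of its restriction to $\mathcal F$. If $I(y)<\infty$ and $\ep>0$, there is thus a convex combination $\sum_ic_iy_i$ of points of $\mathcal F$, within $\ep$ of $y$, with $\sum_ic_iI(y_i)\le I(y)+\ep$. Require a fraction $c_i+o(1)$ of the runs to end within $\ep$ of $y_i$, and apply (1) to each run. This gives the lower bound in (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Write $f_\lambda$ and $I_\lambda$, and first let $\lambda=0$. The unitary $\mathsf u=\e^{\ii th_\infty}\e^{-\ii t(h_\infty+\mathsf v)}$ satisfies $\|\mathsf u-1\|_1\le t\|\mathsf v\|_1$. For trace class $R$, the expectation of $\Ga(1+R)$ in the quasi-free state with density $\zeta$ is $\det(1+\zeta R)$, see \cite{ABGK,JOPP}. Hence
\[
z_\ka(t)=\det(1+\zeta R_\ka),\qquad R_\ka=\mathsf u^*\big[\e^{-(\ka|q_\infty)},\mathsf u\big]\e^{(\ka|q_\infty)},
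\]
first for imaginary $\ka$, and then on $\bbC^d$ by analyticity. In a complex neighbourhood of $0$ that does not depend on $t$, we have $\|R_\ka\|\le\frac12$ and $\|R_\ka\|_1\le Ct$. There $t^{-1}\log z_\ka(t)$ is analytic and uniformly bounded. By Theorem \ref{thm:main} and Vitali's theorem, $f_0$ is analytic near $0$ and the mean of $y/t$ tends to $j_0=-\nabla f_0(0)$.

Now let $\lambda_i\to0$ and $I_{\lambda_i}(y_i)=0$. Then $-(\ka|y_i)\le f_{\lambda_i}(\ka)$ for all $\ka$. By upper semicontinuity, $(y_i)$ is bounded and each limit point $y$ satisfies $-(\ka|y)\le f_0(\ka)$ for all $\ka$. Thus $y=j_0$. For small $\lambda$, the function $I_\lambda$ therefore has no zero in $\{|y-j_0|\ge\ep\}$. Its level sets are compact, so its infimum over this set is positive, and Corollary \ref{cor:ld}(1) applies.
\end{proof}

\section{Proof of some estimates}\label{sec:estimates}

\subsection{Proof of Lemma \ref{lem:lift}}

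Let $B^\circ=\bigoplus_lBP_l:\caV\to\frh^{\oplus n}$. For a real function $\delta$ supported in block $l$, define the lifted field
\[
\chi(\delta)=b^*(\delta)+b(P_lB^*B\delta).
\]
The commutation relations give $[\Lambda(G),b^*(\delta)]=b(G^*\delta)\pm b(\overline{G\delta})$. Here $G^*\delta=\sum_{l'<l}P_{l'}B^*B\delta$, while $G\delta$ is supported in the blocks after $l$. Let $\Xi$ be a finite-particle vector with no particles in those later blocks. Then $\e^{\Lambda(G)}\chi(\delta)\Xi=(b^*(\delta)+b(B^*B\delta))\e^{\Lambda(G)}\Xi$. Consequently,
\begin{equation}\label{eq:wick}
\Ga(B)\e^{\Lambda(G)}\chi(\delta)\Xi=\phi(B\delta)\Ga(B)\e^{\Lambda(G)}\Xi,\qquad
\Ga(B^\circ)\chi(\delta)\Xi=\phi(B^\circ\delta)\Ga(B^\circ)\Xi .
\end{equation}
For a time-ordered product of fields, the first identity is Wick's theorem, with the contractions inside the blocks performed first.

Below we choose, for each $x=(u,a)$ occurring in $V(u)$, a real $\delta_x$ supported in the block of $u$ with $B\delta_x=g_x$. In the Dyson series of $U(nt)(\rho^{1/2}\otimes\Om)$, replace each $\phi(g_x)$ by $\chi(\delta_x)$. Let $\Phi_i$ be the partial sums of the resulting series. By \eqref{eq:wick}, $\Ga(B)\e^{\Lambda(G)}\Phi_i$ and $\Ga(B^\circ)\Phi_i$ are the partial sums for $U(nt)$ and $U^\circ(nt,0)$, applied to $\rho^{1/2}\otimes\Om$. Statements (1) and (2) then follow from \eqref{eq:norm} and \eqref{eq:refresh}. It remains to define $\delta_x$, to check convergence and to prove (3).

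\medskip\noindent\emph{Fermions.}
Let $u$ lie in block $l$, and put $u_0=\min(u,(l+1)t-1)$. Integration by parts gives
\[
\e^{\ii uh}g_a=\int_{u_0}^{u_0+1}\Big(\e^{\ii u'h}g_a+\big(u'-u_0-\Ind(u'>u)\big)\,\e^{\ii u'h}\,\ii hg_a\Big)\dd u' .
\]
Since $\ii hg_a$ was appended to the list of form factors, this defines $\delta_x\in\caV$, with $\|\delta_x\|^2\le2$. The lifted fields are bounded and the $i$-th term of the series has at most $p_0i$ particles, which gives the stated convergence. Moreover,
\[
\Ga(M^{1/2})\chi(\delta_x)=\big(b^*(M^{1/2}\delta_x)+b(M^{-1/2}P_lB^*g_x)\big)\Ga(M^{1/2}).
\]
We have $\|M^{1/2}\delta_x\|^2\le4+2\|w_{\ka/2}g_a\|^2$. Since $\|w_{\ka/2}BP_lM^{-1/2}\|\le1$, we also have $\|M^{-1/2}P_lB^*g_x\|\le\|w_{-\ka/2}g_a\|$. So the operator in parentheses has norm at most $C$. Summing the Dyson series gives $\|\Ga(M^{1/2})\Phi\|\le\e^{Cnt}$.

\medskip\noindent\emph{Bosons.}
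We let $\delta_x$ be the Dirac mass at $x$ and read all products in normal order. This is legitimate because the coupling is linear. The contractions $\langle g_x,g_{x'}\rangle$ are bounded functions, and every surviving $b^*(\delta_x)$ has its own integration variable. The terms with $j$ contractions and $p$ particles have total norm at most $c^{\,j+p}/(j!\sqrt{p!})$, with $c$ depending on $n$ and $t$. This gives the convergence. Summing the contractions at fixed uncontracted points $x_i=(u_i,a_i)$, we obtain
\[
\Phi=\sum_{p\ge0}(-\ii)^p\int_{u_1>\dots>u_p}\Phi^{(p)}(x)\rho^{1/2}\otimes b^*(\delta_{x_1})\cdots b^*(\delta_{x_p})\Om\;\dd x,
\]
where $\Phi^{(p)}(x)\in\caB(\caE)$ is the vacuum expectation of
\[
U^\circ(nt,u_1)D_{a_1}(u_1)U^\circ(u_1,u_2)\cdots D_{a_p}(u_p)U^\circ(u_p,0).
\]
By unitarity, $\|\Phi^{(p)}(x)\|\le\prod_i\|D_{a_i}\|$. Since $M$ is multiplication by a function of $u$,
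\[
\langle\Phi,\Ga(M)\Phi\rangle\le\exp\Big(\sum_a\|D_a\|^2\int_0^{nt}M(u)\,\dd u\Big)\le\e^{\|D\|^2(3+2C_K)nt}.
\]
This proves (3). \qed

\subsection{Proof of Lemma \ref{lem:Y}}

We first show that
\begin{equation}\label{eq:trK}
\Tr L^{\sigma}\le\Tr K^{\sigma}\le C_\sigma nt,\qquad0<\sigma\le1 .
\end{equation}
The first inequality holds because $\|M^{-1/2}\|\le1$. For the second, cut each block into $\lceil t\rceil$ equal intervals $\Delta$. By concavity, $\Tr K^\sigma\le\sum_\Delta\Tr(1_\Delta K1_\Delta)^\sigma$. The eigenvalues of $1_\Delta K1_\Delta$ are the squared singular values of $w_{\ka/2}B1_\Delta$. Cut $\Delta$ into $j$ equal pieces, and on each piece replace $u\mapsto\e^{\ii uh}w_{\ka/2}g_a$ by a Taylor polynomial of degree $p-1$. This approximates $w_{\ka/2}B1_\Delta$ to within $C_pj^{-p}$ by an operator of rank at most $mpj$. So the singular values decay faster than any power, uniformly in $\Delta$, and \eqref{eq:trK} follows.

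Let $(e_j)$ be an orthonormal basis of $(\ker L)^\perp$ with $Le_j=\lambda_je_j$, each $e_j$ being supported in one block. Put $\psi_j=BM^{-1/2}e_j$, so that $\lambda_j=\|w_{\ka/2}\psi_j\|^2$. Define
\[
Y_\nu e_j=\lambda_j^{-(1-\theta)/2}w_{\nu/2}\psi_j,\qquad Y_\nu=0\ \text{ on }\ker L .
\]
Determine $\nu'$ by $\nu=(1-\frac\theta2)\ka+\frac\theta2\nu'$, and let $\lambda'_j=\|w_{\nu'/2}\psi_j\|^2$. Then $\sum_j\lambda_j'\le\|w_{\nu'/2}B\|_2^2\le Cnt$. By H\"older's inequality, $\|w_{\nu/2}\psi_j\|^2\le\lambda_j^{1-\theta/2}(\lambda'_j)^{\theta/2}$. For $\lambda_j\le\tau\le1$ we therefore get
\[
\|Y_\nu e_j\|^2\le(\lambda_j\lambda'_j)^{\theta/2}\le\lambda_j^{\theta/2}(1+\lambda'_j)\le\tau^{\theta/4}\big(\lambda_j^{\theta/4}+\lambda'_j\big).
\]
Summing over $j$ and using \eqref{eq:trK} gives the stated bound. Finally, $BM^{-1/2}$ vanishes on $\ker L$, because $L$ is block diagonal and $w_{\ka/2}$ is injective. Hence $Y_\nu A=w_{\nu/2}B$. \qed

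\subsection{Proof of Lemma \ref{lem:det}}\label{sec:det}

Let $\caN(s,R)$ be the number of singular values of $R$ that exceed $s$. It satisfies $\caN(s+s',R+R')\le\caN(s,R)+\caN(s',R')$.

\medskip\noindent\emph{Step 1: triangular truncation.}
For trace class $R$ and any number of blocks,
\begin{equation}\label{eq:weak}
\caN(s,\Tri R)\le40\,\|R\|_1/s .
\end{equation}
We include the short proof. Let first $R\ge0$, $R_0=\Diag R$ and $T=R_0+2\Tri R$, so that $T+T^*=2R$. Since $T$ is block triangular,
\[
\Tr T(s+T)^{-1}=\Tr R_0(s+R_0)^{-1}\le\Tr R/s .
\]
The real part of $T(s+T)^{-1}$ is $(s+T^*)^{-1}(T^*T+sR)(s+T)^{-1}$, and $(s+T^*)(s+T)\le2(s^2+T^*T)$. Hence
\[
\Tr R/s\ge\tfrac12\Tr\big[T^*T(s^2+T^*T)^{-1}\big]\ge\tfrac14\caN(s,T).
\]
Thus $\caN(s,\Tri R)\le\caN(s,T)+\caN(s,R_0)\le5\Tr R/s$. A general $R$ is a combination, with coefficients of modulus one, of four positive operators of total trace at most $2\|R\|_1$. This gives \eqref{eq:weak}.

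Call a family of operators $R=R_{n,t}$ \emph{negligible} if $\sup_n\caN(s,R)/(nt)\to0$ as $t\uparrow\infty$, for every $s>0$. This property is preserved by sums, adjoints, transposes, and multiplication by uniformly bounded operators. By \eqref{eq:weak}, we have the following criterion.
\begin{itemize}
\item[$(*)$] $R$ is negligible if, for every $\delta>0$, one can write $R=R'+\Tri R''$ with $R'$ negligible and $\|R''\|_1\le\delta nt$.
\end{itemize}

\noindent\emph{Step 2: $G$ and $G'$ are negligible.}
For $\psi\in\frh^m$, let $B_\psi$ be defined like $B$, with $\psi_a$ in place of $g_a$. We show that $\Tri(B_\psi^*B_\psi)$ is negligible for every $\psi$. Since $\|B_\psi\|_2^2=nt\|\psi\|^2$, criterion $(*)$ reduces this to a dense set of $\psi$. The absolutely continuous and singular subspaces of $h$ are orthogonal and invariant, so they can be treated separately.

In the absolutely continuous case we may assume that the $\psi_a$ have bounded spectral densities. Then $c_{aa'}(u)=\langle\psi_a,\e^{\ii uh}\psi_{a'}\rangle$ is square integrable, and by dominated convergence
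\[
\|\Tri(B_\psi^*B_\psi)\|_2^2\le n\sum_{a,a'}\int\min(|u|,t)\,|c_{aa'}(u)|^2\,\dd u=n\,o(t).
\]
Now use $\caN(s,R)\le\|R\|_2^2/s^2$.

In the singular case we may assume that the spectral measures of the $\psi_a$ are supported in a compact set $F$ of Lebesgue measure zero. Fix $\delta>0$, and let $[\xi]$ be $\xi$ rounded down to the grid $(\delta/t)\bbZ$. Define $\tilde B$ like $B_\psi$, replacing $\e^{\ii(lt+u)h}\psi_a$ by $\e^{\ii lth}\e^{\ii u[h]}\psi_a$ for $0\le u<t$. Then
\[
\|B_\psi^*(B_\psi-\tilde B)\|_1\le\delta\|\psi\|^2nt .
\]
The rank of $\tilde BP_l$ is at most $m$ times the number of grid cells that meet $F$. This number is $o(t)$, because the measure of the $(\delta/t)$-neighbourhood of $F$ tends to zero. So $\Tri(B_\psi^*\tilde B)$ has rank $n\,o(t)$, and $(*)$ applies.

\medskip\noindent\emph{Step 3: $X$ and $X'$ are negligible.}
Fix $0<\tau<1$. Let $\Pi=\Ind(L>\tau)$ and $Q=M^{-1/2}L^{-(1-\theta)/2}\Pi$. Then $\|Q\|\le\tau^{-1/2}$ and $AQ=\Pi$. By \eqref{eq:factor} and Step 2, $\Pi^\tp X\Pi=Q^\tp GQ$ is negligible. Furthermore,
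\[
X-\Pi^\tp X\Pi=\Tri\big(\tilde Y^*Y_0-(\tilde Y\bar\Pi)^*Y_0\Pi\big).
\]
By Lemma \ref{lem:Y}, the argument of $\Tri$ has trace norm at most
\[
\|Y_\beta(1-\Pi)\|_2\|Y_0\|_2+\|Y_\beta\|_2\|Y_0(1-\Pi)\|_2\le C\tau^{\theta/8}nt .
\]
As $\tau$ is arbitrary, $X$ is negligible by $(*)$. The same argument applies to $X'$, starting from $\Pi X'\Pi=Q^*G'Q$.

\medskip\noindent\emph{Step 4: conclusion.}
Both operators $R$ in the lemma are negligible. By \eqref{eq:weak} and Lemma \ref{lem:Y}, they also satisfy $\caN(s,R)\le Cnt/s$. The lemma follows by dominated convergence from
\[
\sup_n\frac1{nt}\log\det(1+cR^*R)\le\int_0^\infty\sup_n\frac{\caN(s,R)}{nt}\;\frac{2cs}{1+cs^2}\,\dd s ,
\]
since the integrand is at most $2cC/(1+cs^2)$. \qed

\subsection{Proof of Lemma \ref{lem:bose}}

Let $t\ge\max(1,1/c_0)$. Choose an integer $p$ with $\eta:=1/(2p)<\theta/2$, and write
\[
[\vp]_\eta=\|K^{1/2}\vp\|^{1-\eta}\,\|M^{1/2}\vp\|^{\eta}.
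\]
With $\hat\vp(\xi)=\int\e^{\ii u\xi}\vp(u)\,\dd u\in\bbC^m$, we have $\|w_{\nu/2}B\vp\|^2=\sum_k\int\e^{-\nu_k\xi}\langle\hat\vp,\caS_k\hat\vp\rangle\,\dd\xi$.

\medskip\noindent\emph{Step 1: a bound that is uniform in the number of blocks.}
We claim that for each $\nu$,
\begin{equation}\label{eq:bessel}
\|w_{\nu/2}B\vp\|\le C_\nu[\vp]_\eta,\qquad\vp\in\caV .
\end{equation}
On an interval $\Delta$ of length $1/t$, the rescaled Gagliardo-Nirenberg inequality reads
\[
\frac1t\sup_\Delta|F|^2\le C\Big(\int_\Delta|F|^2\Big)^{1-\eta}\Big(\int_\Delta|F|^2+t^{-2p}|F^{(p)}|^2\Big)^{\eta}.
\]
Let $\psi$ be supported in $[0,t)$. Given $k$ and $\xi$, choose such an interval $\Delta_\xi$, with endpoint $\xi$, on which $\caS_k\ge c_0\caS_k(\xi)$. Apply the inequality to $F=\caS_k(\xi)^{1/2}\hat\psi$. The function $\e^{((1-\eta)\ka_k-\nu_k)\xi}\|\caS_k(\xi)\|^\eta$ is bounded, so
\[
\frac1t\,\e^{-\nu_k\xi}\langle\hat\psi,\caS_k\hat\psi\rangle(\xi)\le C\Big(\int_{\Delta_\xi}\e^{-\ka_k\xi'}\langle\hat\psi,\caS_k\hat\psi\rangle\,\dd\xi'\Big)^{1-\eta}\Big(\int_{\Delta_\xi}|\hat\psi|^2+t^{-2p}|\hat\psi^{(p)}|^2\Big)^{\eta}.
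\]
Sum over $k$ and over the lattice $\xi\in(\vartheta+2\pi\bbZ)/t$, for which the $\Delta_\xi$ are disjoint. By H\"older's inequality and $\int|\hat\psi^{(p)}|^2\le2\pi t^{2p}\|\psi\|^2$, the sum of the right sides is at most $C\|K^{1/2}\psi\|^{2(1-\eta)}\|\psi\|^{2\eta}$.

Now take $\psi=\psi_\vartheta$, where $\psi_\vartheta(u)=\sum_l\e^{\ii l\vartheta}\vp(lt+u)$ for $0\le u<t$. On the lattice, $\hat\psi_\vartheta=\hat\vp$. Integrating over $\vartheta\in[0,2\pi)$ turns the sum of the left sides into $\|w_{\nu/2}B\vp\|^2$. By Parseval's identity and translation covariance,
\[
\int\|K^{1/2}\psi_\vartheta\|^2\,\dd\vartheta=2\pi\|K^{1/2}\vp\|^2,\qquad\int\|\psi_\vartheta\|^2\,\dd\vartheta=2\pi\|\vp\|^2 .
\]
H\"older's inequality and $M\ge1$ give \eqref{eq:bessel}.

\medskip\noindent\emph{Step 2: two bounds for ordered supports.}
Let $\frg(\vp,\psi)$ denote either $\langle\bar\vp,G\psi\rangle$ or $\langle\vp,G'\psi\rangle$. Suppose that all blocks carrying $\vp$ come after all blocks carrying $\psi$. Then $\frg(\vp,\psi)$ equals $\langle B\bar\vp,B\psi\rangle=\langle Jw_{\beta/2}B\vp,B\psi\rangle$ or $\langle w_{\ka/2}B\vp,w_{\ka/2}B\psi\rangle$, respectively. If $\ell$ is the distance between the supports, then
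\begin{equation}\label{eq:two}
|\frg(\vp,\psi)|\le C[\vp]_\eta[\psi]_\eta,\qquad|\frg(\vp,\psi)|\le C(1+\ell)^{-\gamma}\|\vp\|\|\psi\|
\end{equation}
for some $\gamma\in(0,1]$. The first bound follows from \eqref{eq:bessel}. For the second, note that $\frg$ is given by the Fourier multiplier $\sum_k\caS_k$ or $\sum_k\e^{-\ka_k\xi}\caS_k$, which is bounded and H\"older continuous with some exponent $\gamma$. Let $\chi_0$ be a Schwartz function with integral $1$ whose Fourier transform is supported in $(-1,1)$. For $\ell\ge1$, the convolution of the multiplier with $\ell\chi_0(\ell\,\cdot)$ does not contribute to $\frg(\vp,\psi)$, and it differs from the multiplier by at most $C\ell^{-\gamma}$.

\medskip\noindent\emph{Step 3: summation over scales.}
We split $\frg=\sum_{j\ge-1}\frg_j$ by partitioning the pairs of blocks $l>l'$. The term $\frg_{-1}$ contains the pairs with $l=l'+1$. For the other pairs let $d_j=\lfloor2^{-j}l\rfloor-\lfloor2^{-j}l'\rfloor$. There is a unique $j\ge0$ with $d_j\ge2$ and $d_{j+1}\le1$, and we assign the pair to $\frg_j$. Note that then $d_j\in\{2,3\}$.

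Thus, for $j\ge0$, $\frg_j$ is a sum over pairs of dyadic groups of $2^j$ blocks. The two groups of a pair are at distance at least $2^jt$, and each group occurs at most twice in each argument. We apply \eqref{eq:two} to every pair and sum, using the Cauchy-Schwarz and H\"older inequalities and the fact that $K$ and $M$ are block diagonal. This gives
\begin{equation}\label{eq:scale}
|\frg_j(\vp,\psi)|\le C[\vp]_\eta[\psi]_\eta,\qquad|\frg_j(\vp,\psi)|\le C(2^jt)^{-\gamma/4}\|M^{1/2}\vp\|\|M^{1/2}\psi\|
\end{equation}
for all $\vp,\psi\in\caV$. Both bounds also hold for $j=-1$. To see the second, split $\psi=1_\partial\psi+(1-1_\partial)\psi$. The first part has norm at most $t^{-1/4}\|M^{1/2}\psi\|$. The second part lies, in each block, at distance at least $\sqrt t$ from the next block.

Raise the two bounds in \eqref{eq:scale} to the powers $1-\eta$ and $\eta$, multiply them and sum over $j$. With $\sigma=1-(1-\eta)^2<\theta$, we get
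\begin{equation}\label{eq:form}
|\frg(\vp,\psi)|\le Ct^{-\gamma\eta/4}\,[\vp]_\sigma[\psi]_\sigma .
\end{equation}

\noindent\emph{Step 4: conclusion.}
Let $e$ be a finite linear combination of eigenvectors of $L$ with nonzero eigenvalues. Put
\[
\vp_i=M^{-1/2}L^{-(1-\theta)/2}\Ind(2^{-i-1}<L\le2^{-i})\,e,\qquad i\ge1 .
\]
Then $e=\sum_iA\vp_i$, with $\|M^{1/2}\vp_i\|\le2^{(i+1)(1-\theta)/2}\|e\|$ and $\|K^{1/2}\vp_i\|\le2^{-i/2}\|M^{1/2}\vp_i\|$. Therefore
\[
\sum_i[\vp_i]_\sigma\le2\sum_i2^{-i(\theta-\sigma)/2}\|e\|\le C\|e\| .
\]
For two such vectors $e,e'$, the identities \eqref{eq:factor} and the bound \eqref{eq:form} give
\[
|\langle\bar e,Xe'\rangle|+|\langle e,X'e'\rangle|\le Ct^{-\gamma\eta/4}\|e\|\|e'\| .
\]
These vectors are dense in $(\ker L)^\perp$, and both forms vanish if $e$ or $e'$ lies in $\ker L$. Hence $\|X\|+\|X'\|\le Ct^{-\gamma\eta/4}$, uniformly in $n$. \qed

\end{document}
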